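\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Optimal Communication Bounds for Inner Product in\\Symmetric Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the problem $\IP_N$, Alice holds a vector in the unit ball of a norm $N$ on $\R^n$, Bob holds a vector in the dual ball, and they must estimate the inner product to within $\eps$. Andoni, B{\l}asiok and Filtser solved it for every symmetric norm with $\tilde O(\eps^{-6})\log n$ bits of communication. We prove the following.
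\begin{enumerate}
\item Every symmetric norm has a protocol with $O(\Gamma)\le O(\eps^{-2}\log n)$ bits, where $\Gamma=\log\binom{n+\lceil\eps^{-2}\rceil}{n}$. This is optimal for all $n$ and all $\eps$ below an absolute constant.
\item The complexity of $\IP_{\ell_p}$ is $\Theta(\min\{\Gamma,\ \max(p,q)\eps^{-2}+\log n\})$, where $1/p+1/q=1$.
\item The complexity of each individual symmetric norm is given, up to a factor $O(\log\log n)$, by $\log n$ plus a metric entropy of the norm and its dual.
\item A symmetric norm that does not contain $\ell_\infty^k$ with distortion $1/\eps$ can be sparsified to $O(\min\{k/\eps,k^{3/2}\})$ coordinates with error $O(\eps)$. This proves a conjecture of the same authors. The bound $k/\eps$ is optimal.
\end{enumerate}
\end{abstract}

\section{Introduction}
Let $N$ be a norm on $\R^n$, with unit ball $B_N$ and dual norm $N^*$. In the communication problem $\IP_N$, introduced by Andoni, B{\l}asiok and Filtser \cite{ABF}, Alice receives $v\in B_N$ and Bob receives $w\in B_{N^*}$. We write $\cR_\eps(\IP_N)$ for the least cost of a private-coin protocol that outputs $\ip{v,w}\pm\eps$ with probability at least $2/3$.

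The main theorem of \cite{ABF} concerns \emph{symmetric} norms, which are invariant under permutations and sign changes of the coordinates. It states that $\cR_\eps(\IP_N)\le\tilde O(\eps^{-6})\log n$, and we know of no later improvement. The proof embeds $N$ into an iterated sum of top-$k$ norms \cite{ANNRW}, and each of the three layers costs a factor $\eps^{-2}$. In this paper we find the optimal bound, and we also ask which symmetric norms are easier than the worst case.

\paragraph{Gap Hamming Distance and $\IP_{\ell_p}$.}
The lower bound for Gap Hamming Distance \cite{CR,Vid,She} gives $\cR_\eps(\IP_{\ell_p})\ge\Omega(\min(n,\eps^{-2}))$, while sampling gives $O(\eps^{-2}\log n)$ for every $p$ \cite{ABF}. For $p=2$ the better bound $O(\eps^{-2}+\log n)$ is known \cite{CGMS}. Sketches of Euclidean inner products, including the regime $\eps<n^{-1/2}$, were analyzed by Alon and Klartag \cite{AK}.

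\paragraph{Estimating expectations.}
The problem $\IP_{\ell_1}$ amounts to estimating the mean of Bob's bounded function under Alice's distribution. Gopalan et al.\ \cite{GMRSW} study the related problem in which both players hold distributions. Sawettamalya and Yu \cite{SY} proved a composition theorem for gap majority. With the Index gadget it offers another route to our lower bound for $\ell_1$ when $n\gg\eps^{-2}$.

\subsection{Our results}
In statements about two-way communication we assume $n\ge2$ and $0<\eps\le1/1200$. The upper bound in Theorem~\ref{thm:main} extends to all $\eps\le1$ by monotonicity. Put
\[
m=\lceil\eps^{-2}\rceil,\qquad
\Gamma=\log\binom{n+m}{m}\asymp
\begin{cases}m\log(1+n/m)&\text{if }n\ge m,\\ n\log(1+m/n)&\text{if }n\le m.\end{cases}
\]

\paragraph{Communication complexity of $\IP_N$ for symmetric norms.}
The quantity $\Gamma$ is the cost of sending a multiset of $m$ coordinates, as in the sampling protocol for $\ell_1$. Our main result says that this protocol is optimal and that no symmetric norm is harder than $\ell_1$.

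\begin{theorem}\label{thm:main}
Every symmetric norm $N$ on $\R^n$ satisfies $\cR_\eps(\IP_N)\le O(\Gamma)\le O(\eps^{-2}\log n)$. Moreover, $\cR_\eps(\IP_{\ell_1})\ge\Omega(\Gamma)$.
\end{theorem}

The protocol uses no embedding. The players exchange rough descriptions of their sorted vectors, and each coordinate is then sampled by the player for whom it ranks higher. Grouping coordinates into levels is a familiar device \cite{IW,BBCKY,ANNRW}. The new point is this division of the sampling between the players.

\paragraph{Communication complexity of $\IP_{\ell_p}$.}
For fixed $1<p<\infty$, the factor $\log n$ can be made additive.

\begin{theorem}\label{thm:lp}
Let $1\le p\le\infty$ and $1/p+1/q=1$. With constants independent of $p$,
\[
\cR_\eps(\IP_{\ell_p})=\Theta\big(\min\{\Gamma,\ \max(p,q)\,\eps^{-2}+\log n\}\big).
\]
\end{theorem}

\paragraph{A geometric characterization.}
It is asked in \cite{ABF} whether the complexity of $\IP_N$ can be read off from the geometry of $N$. For symmetric norms it nearly can.

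\begin{definition}
Let $\Ent_\eta(N)$ be the supremum of $\log|X|$ over all $d$, all linear maps $T:\R^n\to\R^d$ satisfying $\|Tv\|_1\le\|v\|_N$ for every $v$, and all finite sets $X\subset T(B_N)$ whose points are at Euclidean distance at least $\eta$ from each other.
\end{definition}

\begin{theorem}\label{thm:lb}
Every norm $N$, symmetric or not, satisfies $\cR_\eps(\IP_N)\ge\Omega(\Ent_{200\eps}(N))$.
\end{theorem}

\begin{theorem}\label{thm:char}
For a symmetric norm $N$, let $\Phi=\Ent_{200\eps}(N)+\Ent_{200\eps}(N^*)+\log n$. Then
\[
\Omega(\Phi)\le\cR_\eps(\IP_N)\le O(\Phi\log\log(2n)).
\]
\end{theorem}

Since $\Phi\ge\log n$, the complexity lies between $\Omega(\Phi)$ and $O(\Phi\log(2\Phi))$. We do not close this remaining gap.

\paragraph{Sparsification.}
Following \cite{ABF}, an \emph{$(\eps,\delta,D)$-sparsification} of $N$ is a random map $\phi:B_N\to\R^n$ such that $\phi(v)$ has at most $D$ nonzero coordinates and, for each $v\in B_N$ and $w\in B_{N^*}$, we have $\ip{\phi(v),w}=\ip{v,w}\pm\eps$ with probability at least $1-\delta$. We write $\ell_\infty^k\hookrightarrow^{1/\eps}N$ if some linear map $T:\R^k\to\R^n$ satisfies $\eps\|x\|_\infty\le\|Tx\|_N\le\|x\|_\infty$ for all $x$.

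For symmetric $N$ with $\ell_\infty^k\not\hookrightarrow^{1/\eps}N$, the paper \cite{ABF} obtains error $O(\eps)$ with $D=k^{O(\log\log k)}\log^2n$, and conjectures that $D=k^{O(1)}$ suffices. We prove the conjecture for all \emph{unconditional} norms, meaning norms invariant under sign changes.

\begin{theorem}\label{thm:sparse}
Let $0<\eps\le1$, and let $N$ be an unconditional norm with $\ell_\infty^k\not\hookrightarrow^{1/\eps}N$. Then $N$ has a $(21\eps,1/3,D)$-sparsification with $D=O(\min\{k/\eps,k^2\})$. If $N$ is symmetric, one can take $D=O(\min\{k/\eps,k^{3/2}\})$.
\end{theorem}

Proposition~\ref{prop:tight} shows that $k/\eps$ is optimal and that the exponent of $k$ cannot be less than $4/3$. In particular the bound $O(k)$, described in \cite{ABF} as the ideal outcome, is false. The best exponent in $[4/3,3/2]$ remains open.

\section{Preliminaries and notation}
Logarithms are base $2$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants. The vector $v_S$ agrees with $v$ on $S$ and is zero elsewhere. As usual, protocols are measurable and the output is determined by the transcript. We use the bounds $\log(n+m)\le\Gamma\le n+m$, and $\Gamma\ge m$ when $n\ge m$. Exchanging the players shows that $\cR_\eps(\IP_N)=\cR_\eps(\IP_{N^*})$.

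\subsection{Symmetric norms}
An unconditional norm is monotone in the absolute values of the coordinates, and it satisfies $\sum_i|v_iw_i|\le\|v\|_N\|w\|_{N^*}$. The dual of a symmetric norm is symmetric. We normalize symmetric norms by $\|e_1\|_N=1$, so that both $N$ and $N^*$ lie between $\ell_\infty$ and $\ell_1$. Averaging a norming functional of $\one_{[d]}$ over permutations of $[d]$ gives the standard identity
\begin{equation}\label{eq:fund}
\|\one_{[d]}\|_N\,\|\one_{[d]}\|_{N^*}=d.
\end{equation}

\subsection{Probabilistic tools}
\begin{fact}[Ball \cite{Ball}]\label{fact:ball}
Every section of $[-\frac12,\frac12]^d$ by a subspace of codimension $r$ has volume at most $2^{r/2}$. By the Brunn--Minkowski inequality, parallel sections are no larger. Hence the projection of a uniform point of $[-1,1]^d$ onto an $r$-dimensional subspace has density at most $2^{-r/2}$.
\end{fact}

\begin{fact}[\cite{New,KN}]\label{fact:newman}
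On a finite set $Z$ of input pairs, a public-coin protocol with failure probability $1/10$ can be turned into a private-coin protocol with failure probability $1/3$, using $O(1+\log\log|Z|)$ more bits. Equality of $b$-bit strings requires $\Omega(\log b)$ bits with private coins.
\end{fact}

\begin{lemma}\label{lem:code}
Let $\omega_1,\dots,\omega_s\ge2$ be integers with sum $W$. There is a set of at least $2^{W/4}$ words in $\prod_g[2^{\omega_g}]$, any two of which satisfy $\sum_{g:\,x_g\ne x'_g}\omega_g\ge W/4$.
\end{lemma}
\begin{proof}
Fix $x$, let $x'$ be uniform, and put $Z=\sum_{g:\,x_g=x'_g}\omega_g$. Then $\E\,2^Z\le2^s\le2^{W/2}$, so $\Pr[Z>3W/4]\le2^{-W/4}$. Now choose the words greedily.
\end{proof}

\section{Metric entropy and communication lower bounds}
In this section we prove Theorem~\ref{thm:lb} and deduce the lower bounds in Theorems~\ref{thm:main}, \ref{thm:lp} and~\ref{thm:char}. As in the Gap Hamming proofs of Vidick \cite{Vid} and Sherstov \cite{She}, we extract many nearly independent vectors from Alice's side of a large rectangle. We measure independence with the determinant potential familiar from online learning, which handles all scales at once.

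\begin{lemma}\label{lem:smallball}
Let $x_1,\dots,x_t\in\R^d$, $z\in\R$ and $G=I+\sum_ix_ix_i^\top$. If $y$ is uniform in $[-1,1]^d$, then
\[
\Pr\big[\,|\ip{x_i,y}-z|\le1\text{ for all }i\,\big]\le5^t(\det G)^{-1/2}.
\]
\end{lemma}
\begin{proof}
Let $M$ be the matrix with rows $x_i$. Let $s_h$ be its nonzero singular values, of which there are at most $t$, and let $f_h$ be the corresponding right singular vectors. The event implies $\|My-z\one\|_2^2\le t$. Hence it implies $\sum_{h:\,s_h\ge1}(s_h\ip{f_h,y}-z_h)^2\le t$ for certain constants $z_h$. By Markov's inequality and Fact~\ref{fact:ball}, its probability is at most
\[
e^t\,\E\exp\Big(-\sum_{h:\,s_h\ge1}(s_h\ip{f_h,y}-z_h)^2\Big)
\le e^t\prod_{h:\,s_h\ge1}\frac{\sqrt{\pi/2}}{s_h}
\le e^t\prod_h\frac{\sqrt\pi}{\sqrt{1+s_h^2}}.
\]
Finally, $\det G=\prod_h(1+s_h^2)$ and $e\sqrt\pi<5$.
\end{proof}

\begin{lemma}\label{lem:ellipsoid}
If $G\succeq I$, then the ellipsoid $\{x:x^\top G^{-1}x\le40^2\}$ contains at most $\det G$ points with pairwise distances at least $200$.
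\end{lemma}
\begin{proof}
Let $V$ be the span of the eigenvectors of $G$ with eigenvalue $\lambda\ge4$. Each point of the ellipsoid is within distance $80$ of $V$. So the projections of our points onto $V$ are at least $\sqrt{200^2-160^2}=120$ apart. If $V=\{0\}$, there is therefore at most one point.

Otherwise, the projected ellipsoid has semiaxes $40\sqrt\lambda\ge80$. The balls in $V$ of radius $40$ around the projected points are disjoint, and they lie in $3/2$ times this ellipsoid. Comparing volumes bounds their number by $\prod_{\lambda\ge4}\frac32\sqrt\lambda\le\prod_{\lambda\ge4}\lambda\le\det G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take $T$ and $X$ as in the definition of $\Ent_{200\eps}(N)$, and a protocol of cost $R$. Note that $R\ge1$. For $y\in[-1,1]^d$ we have $T^\top y\in B_{N^*}$ and $\ip{v,T^\top y}=\ip{Tv,y}$. So the protocol estimates $\ip{x,y}$ for $x\in X$. Divide $X$ and the output by $\eps$. The points of $X$ are now $200$ apart, and the permitted error is $1$.

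Let $x\in X$ and $y\in[-1,1]^d$ be independent and uniform. Fix the coins so that the success probability is at least $2/3$, and put $\alpha=2^{-R}/6$. The rectangles of measure less than $\alpha$ have total measure at most $1/6$. So there is a rectangle $A\times A'$ of measure at least $\alpha$ on which the output $z$ is correct with conditional probability at least $1/2$. In particular $|A|\ge\alpha|X|$ and $\Pr[y\in A']\ge\alpha$.

Draw $x_1,\dots,x_t$ independently and uniformly from $A$, and let $G_i=I+\sum_{h\le i}x_hx_h^\top$. Jensen's inequality, applied over $y\in A'$, and Lemma~\ref{lem:smallball} give
\begin{equation}\label{eq:sandwich}
\alpha2^{-t}\le\Pr\big[\,|\ip{x_i,y}-z|\le1\text{ for all }i\,\big]\le5^t\,\E(\det G_t)^{-1/2}.
\end{equation}
Let $\Delta=|A|/40$. Define $Y_i=(\det G_i)^{-1/2}$ if $\det G_i\le\Delta$, and $Y_i=0$ otherwise. Recall that
\[
\det G_i=(1+x_i^\top G_{i-1}^{-1}x_i)\det G_{i-1}.
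\]
If $\det G_{i-1}\le\Delta$, Lemma~\ref{lem:ellipsoid} shows that $x_i^\top G_{i-1}^{-1}x_i\le40^2$ has conditional probability at most $1/40$. If $\det G_{i-1}>\Delta$, then $Y_i=0$. Hence $\E Y_i\le(\frac1{40}+\frac1{40})\E Y_{i-1}$, and so $\E(\det G_t)^{-1/2}\le20^{-t}+\Delta^{-1/2}$.

Substituting into \eqref{eq:sandwich} gives $\alpha\le2^{-t}+10^t\Delta^{-1/2}$. Take $t=R+4$, so that $2^{-t}\le\alpha/2$. Then $|X|\le40\Delta/\alpha\le160\cdot100^t/\alpha^3=2^{O(R)}$.
\end{proof}

\begin{lemma}\label{lem:ent}
Let $N$ be a symmetric norm, and let $q\ge2$ with $1/p+1/q=1$.
\begin{enumerate}
\item[(a)] $\Ent_{200\eps}(N)\gtrsim\min(m,\Gamma)$.
\item[(b)] If $n\ge m$, then $\Ent_{200\eps}(\ell_p)\gtrsim m\min(q,\log(1+n/m))$.
\item[(c)] $\cR_\eps(\IP_N)\gtrsim\log n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eta=200\eps$ and $s=\lfloor(6\eta)^{-2}\rfloor$. Then $1\le s\le m$ and $s\asymp m$. For $d\le n$, the map $T_dv=(v_1,\dots,v_d)/\|\one_{[d]}\|_{N^*}$ satisfies $\|T_dv\|_1\le\|v\|_N$.

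(a) Let $d=\min(n,s)$. By \eqref{eq:fund}, $T_d(B_N)$ contains the cube $[-1/d,1/d]^d$. The Euclidean unit ball has volume at most $(2\pi e/d)^{d/2}$. So a maximal $\eta$-separated subset of the cube has at least $(3\eta\sqrt d)^{-d}\ge(2\sqrt{s/d})^d$ points. The logarithm of this number is $s$ if $n\ge s$, and is $\gtrsim n\log(1+m/n)\asymp\Gamma$ if $n<s$.

(b) Let $L=\lfloor\min(q,\log(n/s))\rfloor$. If $L<2$, then $n<4m$ and (a) suffices. Otherwise split $d=s2^L$ coordinates into $s$ blocks of size $2^L$. A word in $[2^L]^s$ selects one coordinate from each block. Putting $s^{-1/p}$ on the selected coordinates gives a unit vector of $\ell_p$. Its image under $T_d$ has nonzero entries $s^{-1/p}d^{-1/q}\ge1/(2s)$. Lemma~\ref{lem:code} supplies $2^{sL/4}$ words that differ pairwise in at least $s/4$ blocks. Their images are at least $(8s)^{-1/2}\ge\eta$ apart.

(c) Take $2^{\Omega(n)}$ words of $\{\pm1\}^n$ with pairwise Hamming distance at least $n/4$. By \eqref{eq:fund}, the players can estimate $\ip{x,y}/n$ for two such words. This value is $1$ if $x=y$, and at most $1/2$ otherwise. Apply the bound for Equality in Fact~\ref{fact:newman}.
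\end{proof}

All the lower bounds now follow from Theorem~\ref{thm:lb}. For Theorem~\ref{thm:char}, apply it to $N$ and $N^*$ and add (c). For Theorem~\ref{thm:lp}, assume by duality that $q\ge2$. If $n\le m$, then $\Gamma\le2m$ and (a) gives $\Omega(\Gamma)$. If $n\ge m$, then (b) and (c) give $\Omega(\min(qm,\Gamma)+\log n)$. The case $p=1$ is the lower bound in Theorem~\ref{thm:main}.

\section{Optimal protocol for arbitrary symmetric norms}\label{sec:main}
This section proves the upper bound in Theorem~\ref{thm:main}.

\subsection{Levels and profiles}
Let $J=\lfloor\log n\rfloor$. Alice sorts the absolute values of her coordinates as $v_1^*\ge\dots\ge v_n^*$, breaking ties by index. A coordinate $i$ of rank $r$ has \emph{level} $j(i)=\lfloor\log r\rfloor$. Level $j$ contains $2^j$ coordinates if $j<J$, and level $J$ contains at most $2^J$.

Her \emph{profile} is the sequence $a_0\ge\dots\ge a_J$, where $a_j$ is the smallest integer power of $2$ that is at least $\max(v^*_{2^j},1/n)$. Thus $|v_i|\le a_{j(i)}$. Define $\bar a\in\R^n$ by $\bar a_r=a_{\lfloor\log r\rfloor}$. In the same way Bob obtains levels $l(i)$, a profile $(b_l)$ and a vector $\bar b$ from $w$.

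\begin{lemma}\label{lem:profile}
A profile can be sent with $O(\log n)$ bits. Moreover, $\|\bar a\|_N\le6$ and $\|\bar b\|_{N^*}\le6$.
\end{lemma}
\begin{proof}
The numbers $-\log a_j$ form a nondecreasing sequence in $\{0,\dots,J\}$, so its increments can be sent in unary. Since $2^{\lfloor\log r\rfloor}\ge\lceil r/2\rceil$, we have $\bar a_r\le2v^*_{\lceil r/2\rceil}+2/n$. The restrictions of $(v^*_{\lceil r/2\rceil})_{r\le n}$ to odd and to even $r$ each have norm at most $1$, and $\|\one\|_N\le n$. The same argument applies to $\bar b$.
\end{proof}

We split the inner product according to which player gives a coordinate the smaller level:
\[
\ip{v,w}=S_A+S_B,\qquad S_A=\sum_{i:\,j(i)\le l(i)}v_iw_i,\qquad S_B=\sum_{i:\,l(i)<j(i)}v_iw_i.
\]

\subsection{Proof of Theorem~\ref{thm:main}}
The players first exchange profiles. By Lemma~\ref{lem:profile}, $\sum_i|v_i|b_{j(i)}=\ip{v^*,\bar b}\le6$. So Alice can sample from the distribution on $[n]\cup\{\perp\}$ that gives coordinate $i$ probability $|v_i|b_{j(i)}/6$. She draws $t=1000m$ independent samples and sends them as a multiset. For each distinct sampled coordinate $i$, she also sends $\operatorname{sgn}(v_i)$ and $j(i)$.

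For a sample $i$ with $j(i)\le l(i)$, Bob computes
\[
Z=6\operatorname{sgn}(v_i)\,w_i/b_{j(i)}.
\]
For any other sample he sets $Z=0$. Then $\E Z=S_A$. Also $|Z|\le6$, because $j(i)\le l(i)$ implies $|w_i|\le b_{l(i)}\le b_{j(i)}$. Bob announces the average of the $t$ values, rounded to within $\eps/4$.

The players estimate $S_B$ in the same way, with their roles exchanged and a strict inequality between levels. They output the sum of the two announced numbers. Before rounding, this sum is unbiased and has variance at most $72/t$. By Chebyshev's inequality, its error exceeds $\eps/2$ with probability at most $0.288$. So the protocol is correct.

It remains to count bits. The profiles and announcements cost $O(\log(n/\eps))=O(\Gamma)$. Cutting a multiset of size $t$ into $1000$ multisets of size $m$ shows that $\log\binom{n+t}{t}\le1000\Gamma$, which bounds the cost of the samples.

Suppose $d\ge1$ distinct coordinates are sampled. Their signs cost $d$ bits. Alice sends each level by writing $J-j(i)$ in unary. The coordinates have distinct ranks, so this costs at most
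\[
\sum_{r\le d}\Big(2+\log\frac nr\Big)\le d\log\frac{4en}{d}\le4d\log\Big(1+\frac nd\Big)\le4\log\binom{n+d}{d}\le4\log\binom{n+t}{t}.
\]
The same chain bounds $d$, so the total cost is $O(\Gamma)$. \qed

\begin{remark}
Invariance under permutations cannot be dropped. Chattopadhyay, Mande and Sherif \cite{CMS} give a Boolean function $F(x,y)$ on $2b$ bits with randomized complexity $\Omega(\sqrt b)$, together with vectors $v_x,w_y\in\R_{\ge0}^n$, $n=O(b^{2.5})$, such that $\ip{v_x,w_y}=F(x,y)\pm1/3$. Delete the coordinates on which every $w_y$ vanishes, and set $\|u\|_N=\max_y\ip{|u|,w_y}$. This norm is unconditional, with $\|v_x\|_N\le4/3$ and $\|w_y\|_{N^*}\le1$. Hence $\cR_{1/10}(\IP_N)\ge\Omega(n^{1/5})$.
\end{remark}

\section{Protocols adapted to the norm}
We now prove the upper bounds in Theorems~\ref{thm:lp} and~\ref{thm:char}. If Alice's and Bob's levels of a coordinate differ by $L$, then a shared hash of $O(L)$ bits can replace its name. We choose the sampling rates to exploit this.

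\subsection{Sketching a pair of levels}
The following lemma combines CountSketch \cite{CCF} with coordinated sampling, which has been used for inner products in \cite{BDF}.

\begin{lemma}\label{lem:sketch}
Let $s,L\ge1$ be integers and $\rho>0$. Suppose Alice holds $x\in[-1,1]^n$ with at most $s$ nonzero entries, and Bob holds $y\in[-1,1]^n$ with at most $4^Ls$ nonzero entries. Let $\iota$ be the size of the intersection of the supports. With public coins, a message of expected length $O\big(s\min(1,\rho)(L+\log(2+\rho))\big)$ gives Bob an unbiased estimate of $\ip{x,y}$ with variance $O((\iota+2^{-L}s)/\rho)$.
\end{lemma}
\begin{proof}
First assume $\rho\ge1/s$. Put $\tau=\min(1,\rho)$ and $Q=\lceil8^Ls\rho\rceil$. The public coins give a set $U$ that contains each coordinate independently with probability $\tau$, a uniform function $h:[n]\to[Q]$, and uniform signs $\xi_i$. Alice rounds each $x_i$, independently and without bias, to a neighboring multiple $\tilde x_i$ of $1/\lceil\rho\rceil$. She sends the multiset of pairs $(h(i),\xi_i\tilde x_i)$ for $i\in U$ with $x_i\ne0$. From this Bob can compute
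\[
\sum_iz_{ii}+\sum_{i\ne i'}\xi_i\xi_{i'}z_{ii'},\qquad
z_{ii'}=\tau^{-1}\tilde x_iy_{i'}\,\one[\,i,i'\in U,\ h(i)=h(i')\,].
\]
The $z_{ii}$ are independent with means $x_iy_i$, and only $\iota$ of them can be nonzero. Each has variance at most $1/\rho$: for $\rho\le1$ because $\E z_{ii}^2\le1/\tau$, and for $\rho>1$ because only the rounding is random. The second sum has mean zero conditionally on everything but the signs. Its second moment is at most $2\sum_{i\ne i'}\E z_{ii'}^2\le2\cdot4^Ls^2/Q\le2^{1-L}s/\rho$.

There are $P=Q(2\lceil\rho\rceil+1)$ possible pairs. A multiset of $d$ pairs has a prefix-free encoding of length $O(1+d\log(2+P/d))$. This expression is increasing and concave in $d$. We have $\E d\le s\tau$, $s\tau\ge1$ and $P/(s\tau)\lesssim8^L(1+\rho)^2$. Jensen's inequality gives the stated length.

If $\rho<1/s$, the players toss a public coin of bias $s\rho$. On success they run the protocol for rate $1/s$ and divide the result by $s\rho$. Otherwise they send nothing and use the estimate $0$. The expected length is $O(s\rho L)$. Since $\iota\le s$, the second moment is $\lesssim(\iota^2+s(\iota+2^{-L}s))/(s\rho)\lesssim(\iota+2^{-L}s)/\rho$.
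\end{proof}

From now on $L$ ranges over $\{4,8,16,\dots\}$. Partition the integers $l\ge j$ into the intervals $I_{j,4}=[j,j+8)$ and $I_{j,L}=[j+L,j+2L)$ for $L\ge8$. We consider only pairs $(j,L)$ with $\min I_{j,L}\le J$, and for these we put
\[
c_{j,4}=a_jb_j,\qquad c_{j,L}=a_jb_{j+L}\quad(L\ge8).
\]
For any nonincreasing sequence $z_j\ge0$ we have $\sum_{j\le J}2^jz_j\le3\sum_{r\le n}z_{\lfloor\log r\rfloor}$, since $2^Jz_J\le2\cdot2^{J-1}z_{J-1}$. By Lemma~\ref{lem:profile},
\begin{equation}\label{eq:mass}
c_{j,L}\le a_jb_j,\qquad\sum_j2^ja_jb_j\le3\ip{\bar a,\bar b}\le108.
\end{equation}

\begin{lemma}\label{lem:rates}
Suppose that for every pair of profiles there are rates $\rho_{j,L}>0$ with
\begin{equation}\label{eq:rates}
\sum_j\max_L\frac{2^jc_{j,L}^2}{\rho_{j,L}}\lesssim\eps^2,\qquad
\sum_{j,L}2^j\min(1,\rho_{j,L})\big(L+\log(2+\rho_{j,L})\big)\le K.
\end{equation}
Suppose the same holds with $N$ and $N^*$ exchanged. Then $\cR_\eps(\IP_N)\lesssim K+\log(n/\eps)$.
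\end{lemma}
\begin{proof}
The players exchange profiles and apply Lemma~\ref{lem:sketch} independently to each pair $(j,L)$, with $s=2^j$ and $\rho=\rho_{j,L}$. Alice's vector is $v/a_j$ restricted to her level $j$. Bob's vector is $w/b_{\min I_{j,L}}$ restricted to his levels in $I_{j,L}$. It has fewer than $2^{j+2L}$ nonzero entries.

Bob multiplies the estimates by $c_{j,L}$ and adds them, obtaining an unbiased estimate of $S_A$. For each $j$, the intersection sizes satisfy $\sum_L(\iota_{j,L}+2^{j-L})\le2^{j+1}$. So the variance is $O(\eps^2)$ by \eqref{eq:rates}, and the expected communication is $O(K)$. The sum $S_B$ is treated with the roles exchanged, omitting level $j$ from $I_{j,4}$.

The players average a constant number of runs, and abort if the communication exceeds a large constant times $K$. They truncate their estimates to $[-1,1]$, which contains $S_A$ and $S_B$, and announce them with $O(\log(1/\eps))$ bits. By the inequalities of Chebyshev and Markov, this gives error $\eps/2$ with probability $9/10$.

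To remove the public coins, first round the inputs toward zero to multiples of $\eps/(4n)$. They stay in the unit balls, and the inner product changes by at most $\eps/2$. There are now $2^{O(n\log(n/\eps))}$ input pairs, so Fact~\ref{fact:newman} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lp}}
In view of Theorem~\ref{thm:main}, it suffices to prove the bound $O(\kappa m+\log n)$ when $\kappa=\max(p,q)$ is finite. Let $M_L=\sum_j2^jc_{j,L}$. For $L\ge8$, H\"older's inequality and Lemma~\ref{lem:profile} give
\[
M_L\le\Big(\sum_j2^ja_j^p\Big)^{1/p}\Big(2^{-L}\sum_l2^lb_l^q\Big)^{1/q}\le108\cdot2^{-L/\kappa}.
\]
Also $M_4\le108$ by \eqref{eq:mass}. Since $L$ runs over powers of two, $\sum_LM_L\sqrt{L/\kappa}\lesssim1$.

Choose $\rho_{j,L}=mc_{j,L}\sqrt{\kappa/L}$. The first sum in \eqref{eq:rates} is at most $m^{-1}\sum_LM_L\sqrt{L/\kappa}\lesssim\eps^2$. The second is
\[
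\lesssim\sum_{j,L}2^j\rho_{j,L}L=\kappa m\sum_LM_L\sqrt{L/\kappa}\lesssim\kappa m.
\]
The argument is symmetric in $p$ and $q$, so Lemma~\ref{lem:rates} applies. \qed

\subsection{Proof of Theorem~\ref{thm:char}}
If $n\le m$, then $\Phi\gtrsim\Gamma$ by Lemma~\ref{lem:ent}(a), and Theorem~\ref{thm:main} suffices. So assume $n>m$. The same lemma then gives $\Phi\gtrsim m$.

Fix the profiles. For $\lambda>0$ and $L\ge8$, define
\[
\theta_L=\lambda\sqrt L,\qquad f_{j,L}=L2^j\min(1,c_{j,L}/\theta_L),\qquad F=\sum_{j\le J-8}\ \max_{L\ge8}f_{j,L}.
\]
If $J<8$, then $F=0$ and $\lambda$ plays no role. Otherwise $\lambda^2F$ is continuous in $\lambda$, tends to $0$ as $\lambda\to0$, and tends to $\infty$ as $\lambda\to\infty$. Choose $\lambda$ so that $\lambda^2F=10^{10}\eps^2$. Set
\[
\rho_{j,4}=mc_{j,4},\qquad
\rho_{j,L}=\begin{cases}c_{j,L}/\theta_L&\text{if }c_{j,L}\le\theta_L,\\1+mc_{j,L}&\text{otherwise}\end{cases}\qquad(L\ge8).
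\]
If $L\ge8$ and $c_{j,L}\le\theta_L$, then $2^jc_{j,L}^2/\rho_{j,L}=\lambda^2f_{j,L}$. In every other case this quantity is at most $2^ja_jb_j/m$. By \eqref{eq:mass}, the first sum in \eqref{eq:rates} is $O(\eps^2)$.

Each term of the second sum is $\lesssim f_{j,L}+m2^ja_jb_j$, where we put $f_{j,4}=0$. There are $O(\log\log(2n))$ values of $L$. So the second sum is $O((F+m)\log\log(2n))$. The theorem now follows from Lemma~\ref{lem:rates} and the next claim, applied to both $N$ and $N^*$.

\begin{claim}
$F\le4J+32\,\Ent_{200\eps}(N)$.
\end{claim}
\begin{proof}
Assume $F>4J$. We build a map $T$ and a separated subset of $T(B_N)$.

\emph{Tokens and groups.} For each $j\le J-8$, choose $L\ge8$ maximizing $f_{j,L}$. Create $2^j$ tokens of level $j$, type $L$ and weight $\min(1,c_{j,L}/\theta_L)$. If $\sigma_L$ is the total weight of type $L$, then $F=\sum_LL\sigma_L$.

Greedily pack the tokens of each type into groups of weight in $[1,2)$, discarding a remainder of weight less than $1$. This produces at least $(\sigma_L-1)/2$ groups of type $L$. For a group $g$ of type $L$, put $\omega_g=L/2$. All types are powers of two not exceeding $J$, so
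\[
W:=\sum_g\omega_g\ge\frac14\sum_LL(\sigma_L-1)\ge\frac{F-2J}4\ge\frac F8.
\]

\emph{Coordinates.} Give each token of level $j$ and type $L$ its own $2^{L/2}$ coordinates in the interval $[2^{l-1},2^l)$, where $l=j+L\le J$. Label them by the symbols in $[2^{L/2}]$. There is enough room, since the total demand on this interval is at most $\sum_{L\ge8}2^{l-L}2^{L/2}\le2^{l-1}$. At each of these coordinates $r$ we have $\bar b_r=b_{l-1}\ge b_{j+L}$.

\emph{The map.} For a group $g$ and a symbol $\gamma\in[2^{\omega_g}]$, let $(Tu)_{g,\gamma}=\frac16\sum_r\bar b_ru_r$. Here $r$ ranges over the coordinates labelled $\gamma$ of the tokens in $g$. Each coordinate appears at most once, so $\|Tu\|_1\le\frac16\ip{|u|,\bar b}\le\|u\|_N$.

\emph{The separated set.} For a word $x\in\prod_g[2^{\omega_g}]$, define $u^x$ as follows. For each group $g$ and each of its tokens, put $a_j/6$ on the token's coordinate labelled $x_g$, where $j$ is the token's level. All other entries are zero. There are at most $2^j$ such entries for each level $j<J$. So $u^x$ is dominated by a permutation of $\bar a/6$, and $u^x\in B_N$.

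The entry $(Tu^x)_{g,\gamma}$ vanishes unless $\gamma=x_g$. In that case, if $g$ has type $L$, it is at least $\frac1{36}\sum_{\text{tokens in }g}c_{j,L}\ge\theta_L/36$. Lemma~\ref{lem:code} now gives at least $2^{W/4}\ge2^{F/32}$ words, any two of which satisfy
\[
\|Tu^x-Tu^{x'}\|_2^2\ge\frac{4\lambda^2}{36^2}\sum_{g:\,x_g\ne x'_g}\omega_g\ge\frac{\lambda^2F}{8\cdot36^2}\ge(200\eps)^2.\qedhere
\]
\end{proof}

\section{Sparsification for unconditional norms}
We prove Theorem~\ref{thm:sparse} and then show that it is tight. The sampling distribution comes from a single measure that controls the norms of all restrictions of a vector. This is a quantitative relative of the control measure of Bartle, Dunford and Schwartz \cite{BDS}. As in \cite{ABF}, the hypothesis is used to rule out many disjoint pieces of large norm.

\subsection{Proof of Theorem~\ref{thm:sparse}}
Fix $v\in B_N$, and call a set $S$ \emph{heavy} if $\|v_S\|_N\ge\eps$. There cannot be $k$ disjoint heavy sets $S_1,\dots,S_k$. Otherwise, by monotonicity, $x\mapsto\sum_hx_hv_{S_h}$ would be an embedding of $\ell_\infty^k$ with distortion $1/\eps$. In particular, the set $H$ of coordinates that are heavy on their own has fewer than $k$ elements.

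\begin{lemma}\label{lem:control}
There is a nonnegative measure $\mu$ on $[n]\setminus H$, of total mass at most $3\eps k$, such that $\|v_U\|_N\le\eps+\mu(U)$ for every $U\subset[n]\setminus H$.
\end{lemma}
\begin{proof}
Choose a possibly empty family of disjoint sets $S_h\subset[n]\setminus H$ that maximizes $\sum_h(\|v_{S_h}\|_N-\eps)$. Each $S_h$ is heavy, since otherwise we could drop it. Take $w^h\in B_{N^*}$ with $\ip{v_{S_h},w^h}=\|v_{S_h}\|_N$. Put $\mu_i=|v_iw_i^h|$ for $i\in S_h$, and $\mu_i=0$ outside these sets. Then $\mu(U)\le\|v_U\|_N$ for $U\subset S_h$, with equality when $U=S_h$.

Every $\mu_i$ is less than $\eps$. So $S_h$ splits greedily into $g_h\ge1$ pieces of mass in $[\eps,2\eps)$ and a remainder of mass less than $\eps$. Hence $\mu(S_h)\le3\eps g_h$. The pieces are disjoint and heavy, so $\sum_hg_h<k$. This bounds the total mass.

Given $U$, compare the optimal family with the family consisting of $U$ and the sets $S_h\setminus U$:
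\[
\|v_U\|_N-\eps+\sum_h\big(\mu(S_h\setminus U)-\eps\big)\le\sum_h\big(\mu(S_h)-\eps\big).
\]
This rearranges to $\|v_U\|_N\le\eps+\mu(U)$.
\end{proof}

Let $p_i=\mu_i/(3\eps k)$ and $t=\lceil k/\eps\rceil$. Draw $t$ independent vectors, each equal to $v_ie_i/p_i$ with probability $p_i$ for $i\notin H$, and equal to zero with the remaining probability. Let $\phi(v)$ be $v_H$ plus their average. It has at most $k+t=O(k/\eps)$ nonzero coordinates.

Fix $w\in B_{N^*}$, and put $\nu_i=|v_iw_i|$ and $U=\{i\notin H:\nu_i>2\mu_i\}$. By the lemma,
\[
\nu(U)\le\|v_U\|_N\le\eps+\nu(U)/2,
\]
so $\nu(U)\le2\eps$. Hence the coordinates in $U$ contribute at most $4\eps$ to the expected absolute error. The coordinates in $H$ contribute no error. On the remaining coordinates $\nu_i\le2\mu_i$, so the estimate is unbiased there, with variance at most
\[
\frac1t\sum_{i\notin H\cup U,\ p_i>0}\frac{\nu_i^2}{p_i}\le\frac{6\eps k}t\sum_i\nu_i\le6\eps^2.
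\]
Thus $\E|\ip{\phi(v)-v,w}|\le(4+\sqrt6)\eps<7\eps$. By Markov's inequality, the error is at most $21\eps$ with probability at least $2/3$.

It remains to bound the sparsity in terms of $k$ alone. If $n<k$, take $\phi(v)=v$. Otherwise the map $x\mapsto k^{-1}\sum_{i\le k}x_ie_i/\|e_i\|_N$ embeds $\ell_\infty^k$ with distortion $k$. So $1/\eps<k$, and $k/\eps<k^2$.

For symmetric $N$ we use the theorem of Tomczak-Jaegermann \cite{TJ} that any two symmetric norms on $\R^k$ are at Banach--Mazur distance $O(\sqrt k)$. Applied to $\ell_\infty^k$ and the restriction of $N$ to $k$ coordinates, it gives $1/\eps\lesssim\sqrt k$. Hence $k/\eps\lesssim k^{3/2}$. \qed

\subsection{Top-$s$ norms and optimality}
\begin{proposition}\label{prop:tight}
Let $C\ge1$, $0<\eps\le1/(100C)$, $s=\lfloor(10C\eps)^{-2}\rfloor$ and $n\ge2s^2$. Let $\|v\|_N$ be the sum of the $s$ largest absolute values of the coordinates of $v\in\R^n$. Then $\ell_\infty^k\not\hookrightarrow^{1/\eps}N$ for some $k\asymp C^2\eps n$, but every $(C\eps,1/3,D)$-sparsification of $N$ has $D>n/10$.
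\end{proposition}

For fixed $C$ this gives $D=\Omega(k/\eps)$. When $n=2s^2$, we have $k=\Theta(\eps^{-3})$ and $D=\Omega(k^{4/3})$.

\begin{proof}
Let $I\subset[n]$ be a uniform set of size $s$, let $\xi_i$ be uniform signs, and put $w=\sum_{i\in I}\xi_ie_i$. Then $w\in B_{N^*}$.

Suppose an $n\times k$ matrix $T$ satisfies $\eps\|x\|_\infty\le\|Tx\|_N\le\|x\|_\infty$. Then $\|T^\top w\|_1\le1$. Each column $c$ has a set $S_c$ of $s$ rows with $\sum_{i\in S_c}|T_{ic}|\ge\eps$. For $i\in S_c$,
\[
\Pr[I\cap S_c=\{i\}]\ge\frac sn\Big(1-\frac{(s-1)^2}{n-1}\Big)\ge\frac s{2n}.
\]
Averaging over the signs first, we get $\E|(T^\top w)_c|\ge\E\max_{i\in I}|T_{ic}|\ge\eps s/(2n)$. Summing over the columns gives $k\le2n/(\eps s)$. So there is no embedding for $k=\lfloor2n/(\eps s)\rfloor+1\asymp C^2\eps n$.

Now suppose $D\le n/10$. Take $v=\one/s\in B_N$, and draw $w$ as above, independently of $\phi$. By Markov's inequality, with probability at least $4/5$ the vector $\phi(v)$ vanishes on at least $s/2$ coordinates of $I$. In that case, condition on $\phi(v)$, on $I$, and on the signs at the other coordinates. The error is at most $C\eps$ only if a sum of at least $s/2$ independent signs lands in a fixed interval of length $2C\eps s$. Since $s\ge100$, this has probability at most $(C\eps s+1)\sqrt{2/s}\le\sqrt2/5$. The overall success probability is therefore at most $(1+\sqrt2)/5<2/3$, and so $\phi$ fails for some fixed $w$.
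\end{proof}

\end{document}
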